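\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof for sums of dilates in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balog and Shakan proved that $|A+q\cdot A|\geq(|q|+d+1)|A|-O_{q,d}(1)$ for every
integer $q$ with $|q|>1$ and every finite $A\subset\Z^d$, $d\geq2$, that lies in
no affine hyperplane. We give a short proof which uses no sumset estimate beyond
$|X+Y|\geq|X|+|Y|-1$. It yields, for all $d\geq1$, Huicochea's sharp form
$$|A+q\cdot A|\geq(|q|+2d-1)|A|-O_{q,d}(1).$$
\end{abstract}

\section{Introduction}

For finite nonempty sets $X,Y\subset\Z^d$ and an integer $q$, write
$$X+Y=\{x+y: x\in X,\ y\in Y\},\qquad q\cdot X=\{qx: x\in X\},$$
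and abbreviate $\{x\}+Y$ to $x+Y$. The {\em rank} of $X$ is the dimension of its
real affine span. If maxima and minima are taken in the lexicographic order, then
$X+\min Y$ and $\max X+Y$ have exactly one point in common, so
\begin{equation}\label{trivial}
|X+Y|\geq|X|+|Y|-1.
\end{equation}

Much more is true when one summand is a dilate of the other. For sets of integers,
Bukh \cite{Bu} found the correct main term, and Balog and Shakan \cite{Ba} reduced
his error term $o(|A|)$ to a constant (see also \cite{Sh}, which allows any number
of dilates, of either sign).

\begin{thm}\label{one}\cite{Ba,Sh}
For every integer $q$ with $|q|>1$ and every finite $A\subset\Z$,
$$|A+q\cdot A|\geq(|q|+1)|A|-O_q(1).$$
\end{thm}

High rank also improves \eqref{trivial}. Ruzsa \cite{Ru} showed that
$|X+Y|\geq|X|+d|Y|-d(d+1)/2$ if $|X|\geq|Y|$ and $X+Y$ has rank $d$. With the help
of both results, Balog and Shakan obtained the theorem that is the subject of this
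note.

\begin{thm}\label{main}\cite{BS}
Let $d\geq2$ and let $q$ be an integer with $|q|>1$. Every finite $A\subset\Z^d$
of rank $d$ satisfies
$$|A+q\cdot A|\geq(|q|+d+1)|A|-O_{q,d}(1).$$
\end{thm}

They conjectured that the coefficient can be raised to $|q|+2d-1$, and they proved
this for $d=3$ and for $|q|=2$. Using Freiman's theorem, Mudgal \cite{Mu} reached
that coefficient for $q\geq2$ with an error term $O(|A|^{1-\delta})$. Huicochea
\cite{Hu} proved the conjecture in full. Our proof of Theorem \ref{main} gives the
larger coefficient at no extra cost, so we present it in the following form.

\begin{thm}\label{sharp}
Let $d\geq1$ and let $q$ be an integer with $|q|>1$. Every finite $A\subset\Z^d$
of rank $d$ satisfies
$$|A+q\cdot A|\geq(|q|+2d-1)|A|-|q|^{d(|q|+2d)^2}.$$
\end{thm}

This contains Theorem \ref{main}, because $2d-1\geq d+1$ for $d\geq2$, and the
case $d=1$ is Theorem \ref{one}. As observed in \cite{BS}, the coefficient cannot
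be increased. Indeed, if $e_1,\dots,e_d$ is the standard basis and $n\geq2$, then
$A=\{0,e_1,\dots,(n-1)e_1\}\cup\{e_2,\dots,e_d\}$ has rank $d$ and
$$|A+q\cdot A|\leq(|q|+2d-1)n+(d-1)^2.$$

We keep the framework of \cite{Ba,BS}: split $A$ into classes modulo $q$, and raise
the coefficient in small steps, treating a very small class separately. The
difficulty in higher dimensions is that a class may have lower rank than $A$. In
\cite{BS} such a class $A_i$ is handled by bounding $|A_i+q\cdot A|$ on its own.
This leaves exceptional configurations to be treated by other means: $d$ parallel
lines for Theorem \ref{main}, and two parallel planes or four parallel lines for
the sharp result in $\Z^3$.

The new ingredient here is Lemma \ref{share}, which moves part of the count from
one class to another. After this redistribution, every class is credited with two
extra sums per point for each dimension it has lost, which is exactly what the
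coefficient $|q|+2d-1$ requires. No exceptional configurations remain, and a single
induction covers all ranks at once. Neither Theorem \ref{one} nor Ruzsa's
inequality is used. Everything below is proved from \eqref{trivial}.

\section{Proof of Theorems \ref{main} and \ref{sharp}}

Throughout, $q$ is an integer with $|q|>1$. Let $A$ be a finite set of lattice
points of rank $d\geq1$. For $a\in A$, the group generated by $A-a$ does not depend
on $a$, and it is free abelian of rank $d$. Translating $A$ into this group and
identifying the group with $\Z^d$ changes neither $|A|$ nor $|A+q\cdot A|$. So we
may assume that $A\subset\Z^d$ and that $A-a$ generates $\Z^d$ for every $a\in A$.
Such a set is called {\em reduced}. Its translates are also reduced, so we are free
to put the origin at any point of $A$.

The {\em classes} $A_1,\dots,A_r$ of a reduced set $A$ are its nonempty
intersections with the cosets of $q\cdot\Z^d$. Thus $r\leq|q|^d$. We number them
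so that $A_1$ is a smallest class, and we put
$$d_i=\operatorname{rank}A_i,\qquad N=\sum_{i:\ d_i=d}|A_i|.$$
The sets $A_i+q\cdot A$ lie in different cosets of $q\cdot\Z^d$, so
\begin{equation}\label{split}
|A+q\cdot A|=\sum_{i=1}^r|A_i+q\cdot A|.
\end{equation}
Our first lemma redistributes this sum. Slicing along an affine span and counting
generators modulo $q$ both appear in \cite{BS}. Here we combine them.

\begin{lem}\label{share}
Let $A\subset\Z^d$ be reduced. One can write $|A+q\cdot A|=T_1+\dots+T_r$ so that,
for every $i$,
\begin{enumerate}
\item[(i)] $T_i=|A_i+q\cdot A|$ if $d_i=d$,
\item[(ii)] $T_i\geq N$,
\item[(iii)] $T_i\geq|A_i+q\cdot A_i|+2(d-d_i)(|A_i|-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_i$ be the affine span of $A_i$. An {\em $i$-slice} is a nonempty
intersection of $A$ with a translate of $H_i$ other than $H_i$ itself. Write
$i\to j$ if $A_j$ is contained in an $i$-slice. In that case $H_i$ and $H_j$ are
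disjoint, and in particular $d_i,d_j<d$. For each arrow $i\to j$, move the amount
$|A_i|$ from the $j$th term of \eqref{split} to the $i$th. The $i$th term becomes
$$T_i=|A_i+q\cdot A|+t_i|A_i|-\sum_{j:\ j\to i}|A_j|,
\qquad\text{where } t_i=|\{j: i\to j\}|.$$
No arrow involves a class of rank $d$. This gives (i). It also shows that the
subtracted sum is at most $|A|-N$, which gives (ii) since $|A_i+q\cdot A|\geq|A|$.

For (iii), put the origin in $A_i$, and let $s_i$ be the number of $i$-slices. The
set $A_i+q\cdot A_i$ and the sets $A_i+q\cdot X$, where $X$ runs over the
$i$-slices, lie in different translates of $H_i$. By \eqref{trivial},
$$|A_i+q\cdot A|\geq|A_i+q\cdot A_i|+s_i(|A_i|-1)+|A\setminus H_i|.$$
Every $A_j$ with $j\to i$ lies in $A\setminus H_i$, so
$$T_i\geq|A_i+q\cdot A_i|+(s_i+t_i)(|A_i|-1).$$

It remains to show that $s_i+t_i\geq2k$, where $k=d-d_i$. Let $\pi$ be the
quotient map from $\Z^d$ onto $\Z^d/(\Z^d\cap H_i)\cong\Z^k$. The set $\pi(A)$
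generates $\Z^k$, and $(\Z/q\Z)^k$ needs $k$ generators, so $\pi(A)$ meets at least
$k$ nonzero cosets of $q\cdot\Z^k$. The part of $A$ that maps into one such coset
is a union of $i$-slices, and it is also a union of classes. So either it contains
two $i$-slices, or it is a single $i$-slice and this slice contains a class. Either
way it contributes at least $2$ to $s_i+t_i$.
\end{proof}

The classes of rank $d$ are handled by a dichotomy of Balog and Shakan
\cite{Ba,BS}, which we prove in the form we need.

\begin{lem}\label{dich}
Let $A\subset\Z^d$ be reduced. For every $i$, either
$$|A_i+q\cdot A|\geq|A_i+q\cdot A_i|+|A_1|$$
or
$$|A_i+q\cdot A|\geq(|q|+2d-1)|A_i|-|q|^d.$$
\end{lem}

\begin{proof}
Put the origin in $A_i$, so that $A_i=q\cdot B$ with $B\subset\Z^d$. Then
$|A_i+q\cdot A|=|B+A|$ and $|A_i+q\cdot A_i|=|B+A_i|$.

Suppose that $b+a\notin B+q\cdot\Z^d$ for some $b\in B$ and $a\in A$, and let
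$A_j$ be the class of $a$. Then $b+A_j$ is disjoint from $B+A_i$, and the first
inequality holds.

Otherwise the image of $B$ in the finite group $(\Z/q\Z)^d$ is closed under adding
elements of $A$. These generate the group, so $B$ meets all $|q|^d$ cosets of
$q\cdot\Z^d$. Adding $A_i$ preserves each coset, and applying \eqref{trivial} in
each of them gives
$$|B+A_i|\geq|B|+|q|^d(|A_i|-1)=(|q|^d+1)|A_i|-|q|^d.$$
The second inequality follows, because $|q|^d\geq|q|+2(d-1)$.
\end{proof}

We can now run the induction, for all ranks up to a fixed bound $D$ together.

\begin{prop}\label{step}
Let $D\geq1$ and $M=|q|+2D$. Define $C_0=0$ and $C_{m+1}=|q|^D(C_m+|q|^D)$. For
every integer $m\geq0$, every finite nonempty set $A$ of lattice points of rank
$d\leq D$ satisfies
$$|A+q\cdot A|\geq\min\Big\{\frac mM,\ |q|+2d-1\Big\}|A|-C_m.$$
\end{prop}

\begin{proof}
The case $m=0$ is trivial. Assume the statement for $m$, and put
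$$\mu=\min\Big\{\frac{m+1}M,\ |q|+2d-1\Big\},\qquad C=C_m+|q|^D.$$
We must show that $|A+q\cdot A|\geq\mu|A|-|q|^DC$. This is clear if $A$ is a single
point, so let $d\geq1$ and let $A$ be reduced. Take $T_1,\dots,T_r$ from Lemma
\ref{share}. As $r\leq|q|^D$, it suffices to prove that
\begin{equation}\label{goal}
T_1+\dots+T_r\geq\mu|A|-rC.
\end{equation}

We apply the induction hypothesis to each $A_i$. If $d_i<d$, then Lemma
\ref{share}(iii) and the inequality $2d\leq|q|^D$ give
\begin{equation}\label{low}
T_i\geq\min\Big\{\frac mM+2,\ |q|+2d-1\Big\}|A_i|-C\geq\mu|A_i|-C.
\end{equation}
If $d_i=d$, the hypothesis gives $|A_i+q\cdot A_i|\geq(\mu-1/M)|A_i|-C_m$. By Lemma
\ref{share}(i), both alternatives of Lemma \ref{dich} then imply
\begin{equation}\label{full}
T_i\geq\mu|A_i|-C-\max\Big\{0,\ \frac{|A_i|}M-|A_1|\Big\}.
\end{equation}

If $|A_1|\geq N/M$, then every maximum in \eqref{full} is zero, and summing over
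$i$ gives \eqref{goal}. If $|A_1|<N/M$, then Lemma \ref{share}(ii) and
$\mu\leq M-1$ give
$$T_1\geq N\geq\mu|A_1|+\frac NM.$$
Add to this the bounds \eqref{low} and \eqref{full} for $i\geq2$. The maxima in
\eqref{full} total at most $N/M$, so \eqref{goal} follows again.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sharp}]
Take $D=d$ and $m=M(M-1)$ in Proposition \ref{step}. The coefficient of $|A|$ is
$|q|+2d-1$, and
$$C_m=|q|^{2d}+|q|^{3d}+\dots+|q|^{(m+1)d}\leq|q|^{(m+2)d}\leq|q|^{dM^2}.$$
This proves Theorem \ref{sharp}, and hence Theorem \ref{main}.
\end{proof}

\end{document}
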